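\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ucom}{\mathfrak{u}^{\mathrm{com}}}
\newcommand{\rest}{\upharpoonright}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Small ultrafilters without small measures}
\author{Claude}
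\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From a supercompact cardinal we obtain a model in which the least Mahlo cardinal $\ka$ satisfies $\fu(\ka)=\ka^+<2^\ka$. We also obtain a model in which $\ka$ is supercompact and $\fu(\ka)=\ka^+<2^\ka$, but every $\ka$-complete uniform ultrafilter on $\ka$ has character $2^\ka$. Thus a small ultrafilter number at an inaccessible cardinal does not require measurability, and at a measurable cardinal the ultrafilter number can be smaller than the complete ultrafilter number.
\end{abstract}

\section{Introduction}

The ultrafilter number $\fu(\ka)$ of a regular cardinal $\ka$ is the least size of a base for a uniform ultrafilter on $\ka$. For uncountable $\ka$ there are few ways of keeping it below $2^\ka$. Raghavan and Shelah \cite{RS} achieved this at $2^{\aleph_0}$ and at $\aleph_{\omega+1}$. For supercompact $\ka$ it was done by Carlson (unpublished, see \cite{BG}), by Garti and Shelah \cite{GS} using \cite{DS} (see also \cite{BT}), and by Brooke-Taylor, Fischer, Friedman and Montoya \cite{BFFM}. Non-linear versions of the construction appear in \cite{BCGHP}.

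All these constructions at an inaccessible cardinal produce a $\ka$-complete ultrafilter with a small base. This leaves two problems.
\begin{itemize}
\item[(A)] Can $\fu(\ka)<2^\ka$ hold at a strongly inaccessible $\ka$ which is not measurable? The closest result we know is due to Ben-Neria and Garti \cite{BNG}. It gives $\fr(\ka)<2^\ka$ at a weakly compact, non-measurable $\ka$, where $\fr(\ka)\le\fu(\ka)$ is the reaping number.
\item[(B)] For measurable $\ka$, Benhamou and Goldberg \cite{BG} define $\ucom(\ka)$ as the least size of a base for a $\ka$-complete uniform ultrafilter. They prove that $\fu(\ka)=\ucom(\ka)$ whenever $\ka$ carries a simple $P_\lambda$-point, as it does in the model of \cite{BFFM}. Can the two numbers differ?
\end{itemize}
As far as we know both problems have remained open. We answer both positively.

We start from the central idea of \cite{BFFM}. A long iteration of generalized Mathias forcing anticipates the restrictions of a measure of the final model, a strengthened master condition puts the Mathias generics into that measure, and the iteration is then cut off at a suitable cofinality. We apply this to an embedding which exists only after a further forcing of size $\ka$, one that destroys the Mahloness of $\ka$. The outcome is a $\ka$-dense filter with a small base, concentrating on non-Mahlo cardinals. Such a filter extends to an ultrafilter with an equally small base. For (B) we also attach to the Mahlo cardinals below $\ka$ an obstruction to measurability, which we remove at the end by a forcing adding no short sequences.

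Several other ingredients are borrowed. Anticipation by a diamond sequence comes from \cite{CDMMS,BCGHP}. The passage from dense filters to ultrafilters is modelled on the constructions of non-regular ultrafilters by Laver \cite{La2}, Woodin, and Huberich \cite{Hu}. Generic embeddings of a Mahlo cardinal are combined with club shooting in \cite{JW}. Restoring a large cardinal by distributive forcing goes back to Kunen \cite{Ku}.

Section 3 builds the filter, Section 4 contains two combinatorial facts, and Section 5 proves our main result:

\begin{thm}\label{main}
Assume GCH, and let $\ka$ be supercompact with no inaccessible cardinal above it. Let $\ka<\lambda<\theta$ be regular. There are two forcing extensions, both preserving all cofinalities $\ge\ka$ and satisfying
\[
\fb(\ka)=\fd(\ka)=\fr(\ka)=\fu(\ka)=\lambda\quad\text{and}\quad 2^\ka=\theta,
\]
such that
\begin{enumerate}
\item in the first, $\ka$ is the least Mahlo cardinal;
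\item in the second, $\ka$ is supercompact and $\ucom(\ka)=\theta$.
\end{enumerate}
\end{thm}

The hypotheses are consistent relative to a supercompact cardinal: force GCH, and cut the universe at the next inaccessible if there is one.

\section{Preliminaries}

Inaccessible means strongly inaccessible. Filters on $\ka$ are proper and contain all co-bounded sets. We write $X\subseteq^*Y$ if $X\setminus Y$ is bounded. A \emph{base} for a filter $F$ is a family $B\subseteq F$ such that each $Y\in F$ satisfies $X\subseteq^*Y$ for some $X\in B$. The \emph{character} $\ch(F)$ is the least size of a base. When $\ka^{<\ka}=\ka$, using $\subseteq$ instead gives the same values of $\fu(\ka)$ and $\ucom(\ka)$.

A set is \emph{$F$-null} if its complement is in $F$, and \emph{$F$-positive} otherwise. We write $X\subseteq_FY$ if $X\setminus Y$ is $F$-null. The filter is \emph{$\ka$-dense} if there are positive sets $X_i$ ($i<\ka$) such that every positive $Y$ satisfies $X_i\subseteq_FY$ for some $i$.

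As usual, $\fb(\ka)$ and $\fd(\ka)$ are the least sizes of an unbounded and of a dominating family in $\ka^\ka$ modulo bounded sets. The number $\fr(\ka)$ is the least size of a family of unbounded subsets of $\ka$ which are not all split by one set. A base for an ultrafilter is such a family, so $\fr(\ka)\le\fu(\ka)$.

A poset is \emph{$\chi$-strategically closed} if, when two players build a decreasing sequence of length $\chi+1$, the player who moves at even and limit stages has a strategy for always being able to move. It is \emph{${<}\ka$-strategically closed} if this holds for all $\chi<\ka$. We use the following standard facts, for which see \cite{Cu}.
\begin{itemize}
\item A $\chi$-strategically closed poset adds no $\chi$-sequences of ordinals. The property is preserved by two-step iterations, and by Easton support iterations whose non-trivial stages lie above $\chi$.
\item Let $M$ be an inner model closed under $\chi$-sequences, and let $\PP\in M$. If $\PP$ is $\chi$-strategically closed in $M$, then it is so in the universe. In that case, and also if $|\PP|\le\chi$, the model $M[g]$ is closed under $\chi$-sequences in the extension by a generic $g\subseteq\PP$.
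\item An embedding $j:W\to M$ lifts to $j:W[g]\to M[g']$ whenever $g'$ is $j(\PP)$-generic over $M$ and $j[g]\subseteq g'$.
\end{itemize}

\begin{defn}[Generalized Mathias forcing]
Let $F$ be a $\ka$-complete filter on $\ka$. The poset $\mathbb{M}_F$ consists of the pairs $(s,Y)\in[\ka]^{<\ka}\times F$. We put $(s',Y')\le(s,Y)$ when $s\subseteq s'$, $Y'\subseteq Y$ and $s'\setminus s\subseteq Y$. We call $s$ the \emph{stem}.

A \emph{Mathias iteration} is a ${<}\ka$-support iteration of such posets. Its conditions are taken to be partial functions whose values are nice names.
\end{defn}

The union $m$ of the stems in an $\mathbb{M}_F$-generic filter is unbounded, and $m\setminus s\subseteq Y$ for each $(s,Y)$ in that filter. Hence $m\subseteq^*Y$ for all $Y\in F$. If $F$ is the co-bounded filter, then by density $m$ splits every unbounded set of the ground model.

\begin{lem}\label{mathias}
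Let $\ka$ be inaccessible and let $\QQ$ be a Mathias iteration. Then $\QQ$ is $\ka$-directed closed and $\ka^+$-cc. It remains so in any generic extension with no new ${<}\ka$-sequences of ordinals. If $\theta^\ka=\theta$ and $\QQ$ has length less than $\theta^+$, then $\QQ$ has at most $\theta$ conditions and at most $\theta$ nice names for subsets of $\ka$.
\end{lem}

\begin{proof}
A directed set of size less than $\ka$ has a lower bound, obtained at each coordinate by taking the union of the stems and the intersection of the filter sets.

Call $q$ \emph{determined} if $q\rest\al$ decides the stem of $q(\al)$ for every $\al\in\dom q$. By closure, any $q_n$ has an extension $q_{n+1}$ such that $q_{n+1}\rest\al$ decides the stem of $q_n(\al)$ for all $\al\in\dom q_n$. The lower bound just described for such an $\omega$-sequence is determined, so determined conditions are dense. Two determined conditions with the same stems at their common coordinates are compatible. The $\Delta$-system lemma now gives the chain condition.

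In an extension as in the statement, $\ka$ is still inaccessible and there are no new small directed sets. So the lower bounds still exist, and the $\Delta$-system argument can be repeated there. The last assertion follows by induction on the length, counting nice names.
\end{proof}

\begin{lem}\label{easton}
Let $\nu\ge\ka$, and suppose that the generic extension $W[H]$ has the same $\nu$-sequences of ordinals as $W$. Let $\PP\in W$ be $\ka^+$-cc in $W[H]$, and let $g$ be $\PP$-generic over $W[H]$. Then $W[H][g]$ and $W[g]$ have the same $\nu$-sequences of ordinals.
\end{lem}

\begin{proof}
Given a name in $W[H]$ for such a sequence, choose for each $\xi<\nu$ a maximal antichain deciding its $\xi$-th value. These antichains, together with the values decided, form a subset of $W$ of size at most $\nu$. That set belongs to $W$, and together with $g$ it determines the sequence.
\end{proof}

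From now on $V,\ka,\lambda,\theta$ are as in Theorem~\ref{main}. We need a variant of the Laver preparation. By \cite{La1} there is $\ell:\ka\to V_\ka$ such that for all $x$ and $\chi$ there is $j:V\to M$ with critical point $\ka$, $j(\ka)>\chi$, ${}^\chi M\subseteq M$ and $j(\ell)(\ka)=x$.

For inaccessible $\gamma$, let $\BB(\gamma)$ consist of the closed bounded subsets of $\gamma$ containing no inaccessible cardinal, ordered by end-extension. This poset has size $\gamma$ and makes $\gamma$ non-Mahlo. It is ${<}\gamma$-strategically closed: once the maximum of a condition exceeds $\chi$, the supremum of a strictly decreasing sequence of extensions of limit length at most $\chi$ is singular and can be added.

Let $T$ be one of the two sets
\[
T_0=\{\gamma<\ka:\gamma\text{ is inaccessible}\},\qquad
T_1=\{\gamma\in T_0:\ell(\gamma)\text{ is of the form }(x,1)\}.
\]
The preparation $\bS$ is the Easton support iteration of length $\ka$ which acts as follows at each $\gamma\in T_0$ and is trivial elsewhere.
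\begin{itemize}
\item Suppose that $\ell(\gamma)=(\dot\PP,\varepsilon)$, where $\dot\PP$ is an $\bS_\gamma$-name for a ${<}\gamma$-strategically closed poset and has rank below the next inaccessible. Then force with $\dot\PP$.
\item Afterwards, if $\gamma\in T$, force with $\BB(\gamma)$. Let $K_\gamma$ be the resulting club.
\end{itemize}

Let $V_1$ be the extension of $V$ by $\bS$. The usual factoring arguments show that $\ka$ and all members of $T_0$ remain inaccessible. As $|\bS|=\ka$, cofinalities and GCH are preserved from $\ka$ upwards. No member of $T$ is Mahlo in $V_1$.

Put $\vec K=\langle K_\gamma:\gamma\in T\rangle$ and $\BB=\BB(\ka)^{V_1}$. No later forcing will add bounded subsets of $\ka$, so $\BB$ keeps its definition.

\begin{lem}\label{lift}
Let $\PP\in V_1$ be ${<}\ka$-strategically closed, let $g\times K$ be $\PP\times\BB$-generic over $V_1$, and let $\chi$ be sufficiently large. There is a generic extension $V^*$ of $V_1[g][K]$, with no new $\chi$-sequences of ordinals, in which there is an elementary $j:V_1\to M$ such that
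\begin{itemize}
\item[(E1)] $j$ has critical point $\ka$, $j(\ka)>\chi$, and $M$ is closed under $\chi$-sequences in $V^*$;
\item[(E2)] $\ka\in j(T)$ and $j(\vec K)(\ka)=\bigcup K$.
\end{itemize}
If $T=T_1$, then moreover $\ka$ is supercompact in every $\ka$-directed closed extension of $V_1$.
\end{lem}

\begin{proof}
Fix an $\bS$-name $\dot\PP$ for $\PP$ which is forced to be ${<}\ka$-strategically closed. Take $\chi\ge|V_\rho|$ for some limit $\rho>\ka$ with $\dot\PP\in V_\rho$. In $V$ choose $j:V\to M_0$ with critical point $\ka$, $j(\ka)>\chi$, ${}^\chi M_0\subseteq M_0$ and $j(\ell)(\ka)=(\dot\PP,1)$. Then $\ka\in j(T)$ for either choice of $T$.

The model $M_0$ has no inaccessible in $(\ka,\chi]$. So $j(\bS)$ factors as $\bS*\dot\PP*\dot\BB$ followed by a tail which is $\chi$-strategically closed in the corresponding extension of $M_0$. That extension is closed under $\chi$-sequences in $V_1[g][K]$, so the tail is $\chi$-strategically closed in $V_1[g][K]$ too. Force with it to obtain $V^*$. Since $j$ is the identity on $\bS$, it lifts to $V_1$, and (E1) and (E2) hold.

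Now let $T=T_1$ and let $\PP$ be $\ka$-directed closed. Choose instead $j(\ell)(\ka)=(\dot\PP,0)$, so that stage $\ka$ of $j(\bS)$ is $\dot\PP$ alone, and lift $j$ to $V_1$ as before. From here Laver's argument applies. The directed set $j[g]$ has a lower bound in $j(\PP)$, and forcing below it lifts $j$ to $V_1[g]$ without adding $\chi$-sequences. Hence, if $2^{\nu^{<\ka}}\le\chi$ in $V_1[g]$, the derived normal fine measure on $\mathcal P_\ka(\nu)$ belongs to $V_1[g]$.
\end{proof}

\begin{defn}\label{prepared}
Let $W$ be a generic extension of $V_1$ with the same cofinalities and the same ${<}\ka$-sequences of ordinals, in which $\theta^\ka=\theta$ and $2^\theta=\theta^+$. We call $W$ \emph{prepared} if the following holds for every $\ka$-directed closed $\QQ\in W$, every $\QQ\times\BB$-generic $G\times K$, and every sufficiently large $\chi$. In some generic extension $V^*$ of $W[G][K]$ with no new $\chi$-sequences of ordinals, there is an elementary $j:W\to M$ satisfying (E1) and (E2).
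\end{defn}

By Lemma~\ref{lift}, $V_1$ itself is prepared.

\section{The dense filter model}

Work in a prepared model $W$. Put $\Omega=\theta^+$ and $S=\{\al<\Omega:\cf\al=\lambda\}$. Shelah \cite{Sh} proved that if $\theta$ is uncountable and $2^\theta=\theta^+$, then $\diamondsuit$ holds on every stationary set of ordinals below $\theta^+$ whose cofinality differs from $\cf\theta$. So $\diamondsuit(S)$ holds.

Write $H(\Omega)$ as the union of a continuous increasing chain $\langle H_\al:\al<\Omega\rangle$ of sets of size $\theta$. Fix $\langle Z_\al:\al\in S\rangle$ such that for every $Z\subseteq H(\Omega)$ there are stationarily many $\al\in S$ with $Z\cap H_\al=Z_\al$.

Define a Mathias iteration $\langle\QQ_\al:\al\le\Omega\rangle$ with iterands $\mathbb{M}_{F_\al}$ as follows. \emph{If $\al\in S$} and $Z_\al$ is a $\QQ_\al$-name whose value is a $\ka$-complete filter on $\ka$, then $F_\al$ is that filter. \emph{In all other cases} $F_\al$ is the co-bounded filter.

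For a generic $G\subseteq\QQ_\Omega$ we write $G_\al=G\cap\QQ_\al$, and $m_\al$ for the set added at stage $\al$. Below, a nice name is always a name for a subset of $\ka$. Conditions and nice names belong to $H(\Omega)$. If $\cf\al>\ka$, then by the chain condition every nice $\QQ_\al$-name is a $\QQ_\beta$-name for some $\beta<\al$.

The dense family of our filter is already present in $V_1$. For $b\in\BB$ let
\[
X_b=\{\gamma\in T: b\text{ is an initial segment of }K_\gamma\}.
\]

The next lemma adapts the master condition of \cite{BFFM}.

\begin{lem}\label{master}
Let $G\times K$ be $\QQ_\Omega\times\BB$-generic over $W$. In $W[G][K]$ there is an ultrafilter $U$ on the algebra $\mathcal P(\ka)\cap W[G]$ such that:
\begin{enumerate}
\item $U$ contains $T$ and all clubs of $W[G]$, and is closed under intersections of ${<}\ka$-sequences from $W[G]$;
\item for every $b\in\BB$, $X_b\in U$ if and only if $b\in K$;
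\item for every $\al<\Omega$, if $F_\al\subseteq U$ then $m_\al\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $V^*$ and $j:W\to M$ as in Definition~\ref{prepared}, for $\QQ_\Omega$ and some $\chi\ge\Omega$. By (E1), $M$ contains $G$ and the restrictions of $j$ to $\Omega$, to $\QQ_\Omega$ and to the set of nice names.

In $M$ we define by recursion a condition $q^*\in j(\QQ_\Omega)$ with domain $j[\Omega]$ such that, for every $\al\le\Omega$,
\begin{equation}\tag{$*$}
q^*\rest j(\al)\le j(q)\quad\text{for all }q\in G_\al .
\end{equation}
This domain is allowed because $\Omega<j(\ka)$. Since $\dom j(q)=j[\dom q]$, statement $(*)$ passes through limit stages.

Assume $(*)$ for $\al$, and let $G'\subseteq j(\QQ_\al)$ be any generic containing $q^*\rest j(\al)$. Then $j$ lifts to $j_\al:W[G_\al]\to M[G']$. The set $j_\al[F_\al]$ is computed in $M[G']$ from $G'$ and the objects listed above. It is a subset of $j_\al(F_\al)$ of size less than $j(\ka)$. Put
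\[
Y_\al=\bigcap j_\al[F_\al]\in j_\al(F_\al),\qquad s_\al=m_\al\cup(Y_\al\cap\{\ka\}).
\]
Then $(s_\al,Y_\al)$ is a condition in $j_\al(\mathbb{M}_{F_\al})$.

Let $(s,Y)$ belong to the stage $\al$ generic given by $G$. We have $s\subseteq m_\al$, $m_\al\setminus s\subseteq Y\subseteq j_\al(Y)$, and $Y_\al\subseteq j_\al(Y)$. Hence $(s_\al,Y_\al)$ extends $j_\al(s,Y)=(s,j_\al(Y))$. Let $q^*(j(\al))$ be a name for $(s_\al,Y_\al)$. This gives $(*)$ for $\al+1$.

Now force over $V^*$ with $j(\QQ_\Omega)$ below $q^*$, lift $j$ to $W[G]$, and set
\[
U=\{Y\in\mathcal P(\ka)\cap W[G]:\ka\in j(Y)\}.
\]
This last forcing adds no $\chi$-sequences, and $W[G]$ has at most $\Omega$ subsets of $\ka$. Therefore $U\in W[G][K]$.

Clause (1) holds because $\ka$ is the critical point and $\ka\in j(T)$. By (E2), $\ka\in j(X_b)$ exactly when $b$ is an initial segment of $\bigcup K$, that is, when $b\in K$. This is (2). Finally, if $F_\al\subseteq U$, then $\ka\in Y_\al$. So $\ka\in s_\al\subseteq j(m_\al)$, which is (3).
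\end{proof}

\begin{coroll}\label{filter}
$\QQ_\Omega$ forces that there is a $\ka$-complete filter $F$ on $\ka$ such that:
\begin{enumerate}
\item $F$ contains $T$ and all clubs;
\item each $X_b$ is $F$-positive, and each $F$-positive $Y$ satisfies $X_b\subseteq_FY$ for some $b\in\BB$;
\item for every $\al<\Omega$, if $F_\al\subseteq F$ then $m_\al\in F$.
\end{enumerate}
\end{coroll}

\begin{proof}
In $W[G]$ let $\dot U$ be a $\BB$-name forced to satisfy Lemma~\ref{master}, and let $F=\{Y:\ \Vdash_\BB Y\in\dot U\}$. This is a $\ka$-complete filter satisfying (1) and (3).

A set is $F$-positive exactly when some condition forces it into $\dot U$. In particular $X_b$ is positive, as witnessed by $b$. Suppose $b\Vdash Y\in\dot U$. For any generic $K$, if $X_b\in U$ then $b\in K$, and so $Y\in U$. Thus $X_b\setminus Y$ is forced not to be in $\dot U$, which means that $X_b\subseteq_FY$.
\end{proof}

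Fix a $\QQ_\Omega$-name $\dot F$ for such a filter.

\begin{lem}\label{guess}
There are stationarily many $\al\in S$ such that $\QQ_\Omega$ forces $F_\al=\dot F\cap W[G_\al]$.
\end{lem}

\begin{proof}
Let $Z$ be the set of pairs $(\dot Y,q)$ such that $\dot Y$ is a nice $\QQ_\Omega$-name, $q\in\QQ_\Omega$, and $q\Vdash\dot Y\in\dot F$. By Lemma~\ref{mathias}, for each $\beta<\Omega$ there is $h(\beta)<\Omega$ with the following properties.
\begin{itemize}
\item Every pair consisting of a nice $\QQ_\beta$-name and a condition in $\QQ_\beta$ belongs to $H_{h(\beta)}$.
\item Every pair in $Z\cap H_\beta$ consists of a $\QQ_{h(\beta)}$-name and a condition in $\QQ_{h(\beta)}$.
\item For each nice $\QQ_\beta$-name $\dot Y$, some maximal antichain of $\QQ_\Omega$ deciding ``$\dot Y\in\dot F$'' is contained in $\QQ_{h(\beta)}$.
\end{itemize}

Let $\al\in S$ be closed under $h$. As $\cf\al>\ka$, the set $Z\cap H_\al$ consists precisely of those $(\dot Y,q)\in Z$ for which $\dot Y$ is a $\QQ_\al$-name and $q\in\QQ_\al$. By the third property, it is a $\QQ_\al$-name whose value is always $\dot F^G\cap W[G_\al]$. That value is a $\ka$-complete filter in $W[G_\al]$. So if also $Z\cap H_\al=Z_\al$, it equals $F_\al$.
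\end{proof}

\begin{thm}\label{model}
In every prepared model there is a Mathias iteration $\PP^*$ which forces the following.
\begin{enumerate}
\item There is a $\ka$-complete, $\ka$-dense filter $F^*$ on $\ka$ which contains $T$ and all clubs and has $\ch(F^*)\le\lambda$.
\item $\fb(\ka)=\fd(\ka)=\lambda\le\fr(\ka)$ and $2^\ka=\theta$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose an increasing sequence $\langle\al_i:i<\lambda\rangle$ of ordinals as in Lemma~\ref{guess}, with $\al_0\ge\theta$. Let $\al^*$ be its supremum and put $\PP^*=\QQ_{\al^*}$. Any $\PP^*$-generic filter extends to a $\QQ_\Omega$-generic $G$. Write $F=\dot F^G$, $N=W[G_{\al^*}]$ and $N_i=W[G_{\al_i}]$.

Every subset of $\ka$ in $N$ belongs to some $N_i$. Hence
\[
F^*:=F\cap N=\bigcup_{i<\lambda}F_{\al_i},
\]
and the right-hand side shows that $F^*\in N$. In $N$ it is a $\ka$-complete filter containing $T$ and all clubs. The sets $X_b$ lie in $N$ and $|\BB|=\ka$, so $F^*$ is $\ka$-dense by Corollary~\ref{filter}(2).

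Since $F_{\al_i}\subseteq F$, Corollary~\ref{filter}(3) gives $m_{\al_i}\in F^*$. Also $m_{\al_i}\subseteq^*Y$ for every $Y\in F_{\al_i}$. Thus $\{m_{\al_i}:i<\lambda\}$ is a base for $F^*$, and (1) is proved.

The set $m_{\al_i}$ is almost contained in every club of $N_i$, in particular in the set of closure points of any $f\in\ka^\ka\cap N_i$. So the function $\xi\mapsto\min(m_{\al_i}\setminus(\xi+1))$ dominates $\ka^\ka\cap N_i$. As $\lambda$ is regular, this gives $\fb(\ka)=\fd(\ka)=\lambda$.

Successor stages use the co-bounded filter. Fewer than $\lambda$ unbounded sets all lie in one $N_i$, and are then all split by $m_{\al_i+1}$. So $\fr(\ka)\ge\lambda$. There are $\theta$ many successor stages below $\al^*$, each adding a new subset of $\ka$. With Lemma~\ref{mathias} we get $2^\ka=\theta$.
\end{proof}

\section{Ultrafilters and transversals}

The two facts in this section are theorems of ZFC. The first converts the filter of Theorem~\ref{model} into an ultrafilter. The second is classical and is needed only for problem (B).

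\subsection{From dense filters to ultrafilters}

\begin{prop}\label{dense}
Let $\ka=\ka^{<\ka}$ be uncountable, and let $F$ be a $\ka$-complete, $\ka$-dense filter on $\ka$. Then $F$ extends to an ultrafilter $\mathcal D$ with $\ch(\mathcal D)\le\ch(F)\cdot\ka$.
\end{prop}

\begin{proof}
Let $\langle X_i:i<\ka\rangle$ witness density, and write $X^a=\bigcup_{i\in a}X_i$ for $a\subseteq\ka$. Say that $i$ \emph{decides} $Y\subseteq\ka$ if $X_i\subseteq_FY$ or $X_i\subseteq_F\ka\setminus Y$.

For each $i$, one of $X_i\cap Y$ and $X_i\setminus Y$ is positive. So some $i'$ deciding $Y$ satisfies $X_{i'}\subseteq_FX_i$. Since $\ka$ is regular and uncountable, there is $\beta(Y)$ with $0<\beta(Y)<\ka$ such that every $i<\beta(Y)$ has such an $i'<\beta(Y)$. Let
\[
a(Y)=\{i<\beta(Y):i\text{ decides }Y\}.
\]

We claim that finitely many of the sets $X^{a(Y)}$ always have positive intersection. Arrange $Y_1,\dots,Y_n$ so that $\beta(Y_1)\le\dots\le\beta(Y_n)$, and put $i_0=0$. Given $i_{k-1}<\beta(Y_k)$, choose $i_k\in a(Y_k)$ with $X_{i_k}\subseteq_FX_{i_{k-1}}$. If $k<n$ then $i_k<\beta(Y_{k+1})$, so the recursion continues. In the end $X_{i_n}\subseteq_FX^{a(Y_k)}$ for every $k$, which proves the claim.

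Let $\mathcal D$ be an ultrafilter containing $F$ and all the sets $X^{a(Y)}$. Given $Y\in\mathcal D$, let $a=\{i\in a(Y):X_i\subseteq_FY\}$. By $\ka$-completeness,
\[
X^a\subseteq_FY\quad\text{and}\quad X^{a(Y)\setminus a}\subseteq_F\ka\setminus Y.
\]
The set $X^{a(Y)\setminus a}$ is therefore not in $\mathcal D$, and so $X^a\in\mathcal D$. If $B$ is a base for $F$, then $X^a\cap Z\subseteq^*Y$ for some $Z\in B$. Thus the sets $X^a\cap Z$ with $a\in[\ka]^{<\ka}$, $X^a\in\mathcal D$ and $Z\in B$ form a base for $\mathcal D$.
\end{proof}

\subsection{Transversals of ladder systems}

Let $E\subseteq\theta$ be a set of ordinals of cofinality $\ka$. For $\delta\in E$ let $L_\delta:\ka\to\delta$ be increasing and cofinal. A \emph{transversal} is a function $e:E\to\ka$ such that $\delta\mapsto L_\delta(e(\delta))$ is injective. If $E$ is stationary, there is none by Fodor's lemma.

\begin{lem}\label{transversal}
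If every limit $\beta\le\theta$ has a closed cofinal subset disjoint from $E$, then there is a transversal.
\end{lem}

\begin{proof}
We show by induction on $\beta\le\theta$ that for every $\al<\beta$ there is an injection $t$ on $E\cap(\al,\beta]$ with $t(\delta)\in\ran(L_\delta)$ and $t(\delta)>\al$. The case $\al=0$, $\beta=\theta$ gives the lemma. Successor steps are trivial.

Let $\beta$ be a limit. Choose a closed cofinal $D\subseteq\beta$ with minimum $\al$ and with no limit point in $E\cap\beta$. If $\beta\in E$, also put into $D$ some $\varepsilon\in\ran(L_\beta)$ above $\al$.

Each $\delta\in E\cap(\al,\beta)$ lies in $(d,d']$ for consecutive elements $d<d'$ of $D$. The induction hypothesis gives an injection on $E\cap(d,d']$ with values in $(d,d')$. These open intervals are pairwise disjoint and miss $D$. Take the union of the injections, and put $t(\beta)=\varepsilon$ if $\beta\in E$.
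\end{proof}

\section{Applications}

Theorem~\ref{model} and Proposition~\ref{dense} show that the extension of any prepared model by $\PP^*$ satisfies
\begin{equation}\tag{$\dagger$}
\fb(\ka)=\fd(\ka)=\fr(\ka)=\fu(\ka)=\lambda\quad\text{and}\quad2^\ka=\theta .
\end{equation}
It remains to choose the prepared model.

\subsection{The least Mahlo cardinal}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Take $T=T_0$ and force with $\PP^*$ over $V_1$. Cofinalities $\ge\ka$ are preserved, $\ka$ is inaccessible, and $(\dagger)$ holds.

The filter $F^*$ contains $T$ and every club. So $T$ is a stationary set of inaccessibles, and $\ka$ is Mahlo. Every inaccessible $\gamma<\ka$ belongs to $T_0$, and $K_\gamma$ shows that it is not Mahlo.
\end{proof}

\subsection{The complete ultrafilter number}

For the rest of the paper $T=T_1$. We first add a non-reflecting stationary subset of $\theta$ in the standard way, recalling the properties that we need.

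In $V_1$, let $\RR$ consist of the functions $r$ from an ordinal below $\theta$ to $2$ such that
\begin{itemize}
\item $r(\delta)=1$ only if $\cf\delta=\ka$;
\item every limit $\beta\le\dom r$ has a closed cofinal subset on which $r$ vanishes.
\end{itemize}
The order is end-extension. The second requirement is automatic when $\cf\beta\le\ka$. Hence $\RR$ is $\ka$-directed closed, and it has size $\theta$. Let $E$ be the set whose characteristic function is the generic, and let $W_0=V_1[E]$. In $W_0$, let $\TT$ be the poset of closed bounded subsets of $\theta$ disjoint from $E$, ordered by end-extension.

Consider the pairs $(r,c)$ such that $r\in\RR$, $c$ is closed, $\dom r=\max c+1$, and $r$ vanishes on $c$. Under end-extension they form a $\theta$-directed closed poset $\mathbb D$ of size $\theta$. By maintaining such a $c$ one sees that $\RR$ is ${<}\theta$-strategically closed. It follows that $\mathbb D$ is dense in $\RR*\dot\TT$. Consequently $\TT$ adds no ${<}\theta$-sequences of ordinals to $W_0$, and both $\RR$ and $\RR*\dot\TT$ preserve cofinalities and GCH from $\ka$ upwards.

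The set $E$ is stationary in $W_0$. Indeed, given a name $\dot C$ for a club, build below any condition a decreasing sequence $\langle r_i:i<\ka\rangle$ such that $r_{i+1}$ forces some ordinal in $(\dom r_i,\dom r_{i+1})$ into $\dot C$. Its union has a domain $\delta$ of cofinality $\ka$. Giving $\delta$ the value $1$ produces a condition forcing $\delta\in\dot C\cap E$.

Fix ladders $\langle L_\delta:\delta\in E\rangle$ in $W_0$. By Lemma~\ref{transversal} they have a transversal in any $\TT$-generic extension $W_0[H]$. The next poset arranges that every normal measure on $\ka$ defines one.

\begin{defn}
In $W_0$, a condition in $\bA$ is a triple $p=(c^p,a^p,\langle f^p_\delta:\delta\in a^p\rangle)$. Here $c^p$ is a closed bounded subset of $\ka$ with minimum $1$, $a^p\in[E]^{<\ka}$, and each $f^p_\delta:c^p\to\ka$ satisfies $f^p_\delta(\gamma)<\gamma$. We let $q\le p$ if
\begin{itemize}
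\item $c^q$ end-extends $c^p$, $a^q\supseteq a^p$, and $f^q_\delta\supseteq f^p_\delta$ for $\delta\in a^p$;
\item for every Mahlo $\gamma\in c^q\setminus c^p$, the map $\delta\mapsto L_\delta(f^q_\delta(\gamma))$ is injective on $a^p$.
\end{itemize}
\end{defn}

Any $\delta\in E$ can be added to $a^p$. Any larger successor ordinal can be added to $c^p$, with all values $0$. So a generic $A\subseteq\bA$ yields a club $C\subseteq\ka$ and regressive functions $f_\delta:C\to\ka$ for $\delta\in E$. For $\delta\ne\delta'$ they satisfy
\begin{equation}\tag{$\ddagger$}
L_\delta(f_\delta(\gamma))\ne L_{\delta'}(f_{\delta'}(\gamma))\quad\text{for all sufficiently large Mahlo }\gamma\in C.
\end{equation}

\begin{lem}\label{A}
In $W_0$ the poset $\bA$ has size $\theta$, is ${<}\ka$-strategically closed, and is $\ka^+$-cc. In $W_0[H]$ it is still $\ka^+$-cc, and it has a dense $\ka$-directed closed subset.
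\end{lem}

\begin{proof}
The size is $\theta^{<\ka}=\theta$. Two conditions with the same $c$, and the same functions on their common indices, are compatible. The $\Delta$-system lemma gives the chain condition in both models.

The coordinatewise union of a directed set of fewer than $\ka$ conditions is a lower bound, unless the supremum $\gamma$ of the sets $c^p$ is not attained. In that case we must add $\gamma$ and choose the values at $\gamma$.

For a decreasing sequence of length at most $\chi<\ka$ below a condition with $\max c^p>\chi$, this $\gamma$ is singular. We may then use the value $0$ throughout. This gives strategic closure.

In $W_0[H]$ fix a transversal $e$, and let
\[
\bA_e=\{p\in\bA:e(\delta)<\max c^p\text{ for all }\delta\in a^p\}.
\]
This set is dense. For a directed subset of $\bA_e$ of size less than $\ka$, use the values $f_\delta(\gamma)=e(\delta)$. They are below $\gamma$ and meet the injectivity requirement. The resulting object lies in $W_0$, because $\TT$ adds no short sequences. So it is a lower bound in $\bA_e$.
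\end{proof}

\begin{lem}\label{Aprepared}
The model $W=W_0[A]$ is prepared.
\end{lem}

\begin{proof}
The requirements on cofinalities, short sequences and cardinal arithmetic follow from the properties of $\RR$ and Lemma~\ref{A}.

Let $\QQ$, $G$ and $K$ be as in Definition~\ref{prepared}, and choose a name $\dot\QQ$ forced to be $\ka$-directed closed. Apply Lemma~\ref{lift} to $\RR*\dot\bA*\dot\QQ$ with $\chi\ge\theta$, obtaining $j:V_1\to M$ in $V^*$. We lift $j$ twice. Each time we force with a poset that is $\chi$-strategically closed in the target model, so no $\chi$-sequences are added and (E1) and (E2) persist.

The pointwise image of the $\RR$-generic belongs to $M$, is directed, and has size less than $j(\ka)$. Forcing below a lower bound for it lifts $j$ to $j:W_0\to M'$.

In $M'$ define $p^*\in j(\bA)$ by
\[
c^{p^*}=C\cup\{\ka\},\qquad a^{p^*}=j[E],\qquad f^{p^*}_{j(\delta)}=f_\delta\cup\{(\ka,0)\}.
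\]
We check that $p^*\le j(p)$ for each $p\in A$. We have $c^{j(p)}=c^p$ and $a^{j(p)}=j[a^p]$. For Mahlo $\gamma\in C\setminus c^p$, the ordinals
\[
j(L_\delta)(f_\delta(\gamma))=j\bigl(L_\delta(f_\delta(\gamma))\bigr)\qquad(\delta\in a^p)
\]
are pairwise distinct. At $\ka$ there is nothing to check, because $\bigcup K\in M'$ shows that $\ka$ is not Mahlo in $M'$. Forcing with $j(\bA)$ below $p^*$ lifts $j$ to $W$.
\end{proof}

Let $G^*$ be $\PP^*$-generic over $W$, and put $N=W[G^*]$. By Lemma~\ref{Aprepared}, $N$ satisfies $(\dagger)$.

\begin{lem}\label{nomeasure}
$\ka$ is not measurable in $N$.
\end{lem}

\begin{proof}
Suppose that $U\in N$ is a normal measure on $\ka$. It contains $C$ and the set of Mahlo cardinals. Each $f_\delta$ is constant on a member of $U$, say with value $e(\delta)$. By $(\ddagger)$, the function $e\in N$ is a transversal. But $N$ is a $\ka^+$-cc extension of $W_0$, so $E$ is stationary in $N$. This contradicts Fodor's lemma.
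\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $H$ be $\TT$-generic over $N$. Since $\TT\in W_0$, the product lemma gives
\[
N[H]=W_0[H][A][G^*].
\]
By Lemmas~\ref{A} and~\ref{easton}, $W_0[H][A]$ has the same ${<}\theta$-sequences of ordinals as $W$. By Lemma~\ref{mathias}, $\PP^*$ is therefore $\ka$-directed closed and $\ka^+$-cc in $W_0[H][A]$. A second application of Lemma~\ref{easton} shows that $N[H]$ has the same ${<}\theta$-sequences of ordinals as $N$.

The model $N[H]$ is obtained from $V_1$ by forcing with $\mathbb D$, $\bA_e$ and $\PP^*$ in turn. Each of these is $\ka$-directed closed and preserves cofinalities in the model over which it is used. By Lemma~\ref{lift}, $\ka$ is supercompact in $N[H]$.

The models $N$ and $N[H]$ have the same subsets of $\ka$, and the same families of fewer than $\theta$ such sets. As $\lambda<\theta$, statement $(\dagger)$ remains true in $N[H]$.

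Finally, let $U\in N[H]$ be a $\ka$-complete uniform ultrafilter on $\ka$. Suppose that it has a base $B$ of size less than $\theta$. Then $B\in N$, and so
\[
U=\{Y\subseteq\ka:X\subseteq^*Y\text{ for some }X\in B\}\in N.
\]
This contradicts Lemma~\ref{nomeasure}. Hence $\ucom(\ka)=\theta=2^\ka$ in $N[H]$.
\end{proof}

Our filter concentrates on inaccessible cardinals, so the construction does not decide whether $\fu(\ka)<2^\ka$ is possible at the least inaccessible cardinal. We also do not know whether $\fu(\ka)<\ucom(\ka)<2^\ka$ is consistent.

\end{document}
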